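# Balanced metrics on fibred $\partial\bar\partial$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popovici conjectured that a compact complex manifold $X$ satisfying the $\partial\bar\partial$-lemma is balanced. We prove this when $X$ admits a meromorphic fibration with balanced general fibre over a balanced $\partial\bar\partial$-manifold, with no restriction on the dimensions or on the singular fibres. Over a projective base we show that the only obstructions to a balanced metric are closed currents.

## 1. Introduction

### 1.A. Main results

A Hermitian metric $\omega$ on a compact complex manifold of dimension $n$ is *balanced* if $d\omega^{n-1}=0$. The existence of such a metric and the $\partial\bar\partial$-lemma are two ways of weakening the Kähler condition, one metric and one cohomological. Both hold in Fujiki's class $\mathcal C$ [AB93, DGMS75]. The Iwasawa manifold shows that the first does not imply the second, but the converse is expected.

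**1.1. Conjecture** (Popovici [Pop17]). *Every compact $\partial\bar\partial$-manifold is balanced.*

Popovici showed that such a manifold has a strongly Gauduchon metric, which is a weaker property [Pop13]. On fibred manifolds, Michelsohn constructed balanced metrics when the base is a curve and the fibration is homologically essential [Mic82]. Submersions were studied further by Alessandrini [Ale16].

We do not settle Conjecture 1.1 in general. We prove it for fibrations whose base and general fibre are already known to be balanced, under a cohomological hypothesis on the base. The result says nothing about manifolds without such a fibration.

A *meromorphic fibration* is a dominant meromorphic map $f:X\dashrightarrow B$ of compact complex manifolds which has connected fibres once its indeterminacy is resolved. We say that its *general fibre is balanced* if this holds for all fibres of a resolution outside a proper analytic subset of $B$. We write
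$$\iota_X:H^{1,1}_{BC}(X,\mathbb R)\longrightarrow H^{1,1}_A(X,\mathbb R)$$
for the natural map from Bott–Chern to Aeppli cohomology. It is bijective on a $\partial\bar\partial$-manifold.

**1.2. Theorem.** *Let $f:X\dashrightarrow B$ be a meromorphic fibration such that $B$ and the general fibre are balanced. If $\iota_X$ is injective and $\iota_B$ is surjective, then $X$ is balanced. This applies in particular when $X$ and $B$ are $\partial\bar\partial$-manifolds.*

Neither the base nor the fibres need be Kähler, and the fibres may be homologous to zero. The Hopf fibration over $\mathbb P^{n-1}$ shows that the hypothesis on $\iota_X$ cannot be dropped.

**1.3. Corollary.** *Let $X$ be a compact $\partial\bar\partial$-manifold with a dominant meromorphic map to a manifold of class $\mathcal C$. If the connected components of the general fibre are balanced, then $X$ is balanced.*

One may take for this map the algebraic reduction, or the Albanese map onto a resolution of its image. We also obtain an induction step for the conjecture.

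**1.4. Corollary.** *Let $X$ be a counterexample to Conjecture 1.1 of minimal dimension, and let $X\to B$ be a holomorphic fibration onto a manifold of smaller dimension. Then the general fibre is not balanced, or it is zero in $H_*(X,\mathbb R)$.*

Michelsohn's criterion for the existence of a balanced metric involves currents which need not be closed. Over a projective base the closed ones suffice.

**1.5. Theorem.** *Let $X\dashrightarrow B$ be a meromorphic fibration with $B$ projective and with balanced general fibre. Then $X$ is balanced if and only if it carries no nonzero closed positive $(1,1)$-current with zero Aeppli class.*

### 1.B. Strategy and organisation of the paper

If $X$ is not balanced, it carries a nonzero positive current $P$ which is the $(1,1)$-part of an exact current. The $\partial\bar\partial$-lemma would force $P=0$ if $P$ were closed, but we only know that it is pluriharmonic.

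In Section 2 we show that, over the smooth locus of the fibration, $P$ is the pull-back of a pluriharmonic current $Q$ on the base. Testing against fibrewise balanced forms goes back to [Mic82]. Some care is needed because balanced metrics do not always deform with the fibre.

On the base we can replace $Q$ by a closed form $q$ in the same Aeppli class. The main point, treated in Section 3, is that this replacement survives across the singular fibres. We cannot pull currents back along these fibres, so we push them forward by local finite maps instead. The outcome is that the pull-back of $q$, plus the divisorial part of $P$, is a *closed* current with zero Aeppli class on $X$ (Proposition 3.4). Both theorems follow from this.

### Notation and basic results

Manifolds are connected. We set $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$, so that $dd^c\log|z|=[z=0]$. A real $(1,1)$-current $P$ is *pluriharmonic* if $dd^cP=0$. It is *Aeppli-trivial* if $P=(d\gamma)^{1,1}$ for a real $1$-current $\gamma$. Bott–Chern and Aeppli cohomology can be computed with forms or with currents.

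**1.6. Proposition.** *Let $M$ be a compact complex manifold.*

1. [Mic82] *$M$ is balanced if and only if every positive Aeppli-trivial $(1,1)$-current on $M$ is zero.*
2. [AB95, AB96] *Being balanced is a bimeromorphic invariant of compact complex manifolds.*
3. [Ste21] *Blowing up a connected smooth centre of codimension at least two adds one direct summand $\mathbb R$ to both $H^{1,1}_{BC}$ and $H^{1,1}_A$, spanned by the exceptional divisor. Hence it preserves the injectivity and the surjectivity of $\iota_M$.*
4. [AB92, Bas94] *If $P$ is a positive pluriharmonic $(1,1)$-current and $A\subsetneq M$ is analytic, then $\mathbf 1_AP$ is the current of integration on an effective $\mathbb R$-divisor.*
5. [FX14, Appendix], [WN19] *If $M$ is projective, a real $(1,1)$-class which is nonnegative on every closed positive $(\dim M-1,\dim M-1)$-form contains a closed positive current.*

By 2), the condition that the general fibre be balanced does not depend on the resolution. The following remark will be used several times.

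**1.7. Remark.** Let $\delta$ be a real $1$-current such that $(d\delta)^{1,1}$ is closed. Then
$$d\delta=(d\delta)^{1,1}+S+\bar S$$
with $S$ a closed holomorphic $2$-form. Indeed $d(S+\bar S)=0$, and the components of types $(3,0)$ and $(2,1)$ give $\partial S=\bar\partial S=0$.

## 2. Pluriharmonic currents on a submersion

In this section $g:M\to N$ is a proper surjective holomorphic submersion with connected fibres $M_t$ of dimension $d\ge1$, and $\dim N\geq 1$. We do not assume $N$ compact.

### 2.A. Preliminaries

The first lemma is a standard support argument.

**2.1. Lemma.** *Let $P$ be a positive pluriharmonic $(1,1)$-current, and let $\rho$ be a smooth real function. Then*
$$\mathbf 1_{\{\rho=0\}}\,P\wedge d\rho\wedge d^c\rho=0.$$

*Proof.* Choose a smooth function $\theta$ on $\mathbb R$ such that $\theta''$ has compact support and $\theta''(0)=1$. Set $u_\varepsilon=\varepsilon^2\theta(\rho/\varepsilon)$. On compact sets, $u_\varepsilon$ and $du_\varepsilon$ are $O(\varepsilon)$, and
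$$dd^cu_\varepsilon=\theta''(\rho/\varepsilon)\,d\rho\wedge d^c\rho+O(\varepsilon).$$
For every test form $\phi$ we have $\langle P,dd^c(u_\varepsilon\phi)\rangle=0$. Since $P$ has measure coefficients, we conclude by dominated convergence as $\varepsilon\to0$. $\square$

**2.2. Lemma.** *Every point of $N$ has a connected neighbourhood $U$ and a proper real-analytic subset $\Sigma\subset U$ with the following property. If $t_0\in U\setminus\Sigma$, then every closed real $(d-1,d-1)$-form on $M_{t_0}$ extends to a smooth family of such forms on the nearby fibres.*

*Proof.* This is clear for $d=1$, so let $d\geq2$. Choose a smooth trivialisation $g^{-1}(U)\simeq F\times U$ whose slices $\{x\}\times U$ are holomorphic [Voi02, Prop. 9.5]. The Beltrami forms of the fibres then depend holomorphically on $t$. Hence the complex structures $J_t$ on $F$ depend real-analytically on $t$. So do the Hermitian metrics $\frac12(h+J_t^*h)$, where $h$ is a fixed Riemannian metric.

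Identify the bundles of $(d-1,d-1)$-forms by projection. The fourth order Bott–Chern Laplacians of [KS60] then form a real-analytic family of Fredholm operators between fixed Sobolev spaces. After shrinking $U$, their kernels are identified with the kernels of a finite matrix with real-analytic entries. Their dimension is therefore constant outside a proper real-analytic subset $\Sigma$.

Over $U\setminus\Sigma$ the harmonic spaces form a smooth vector bundle [KS60]. A closed form on $M_{t_0}$ can be written as $\alpha+dd^cu$ with $\alpha$ harmonic. Extend $\alpha$ as a section of this bundle, extend $u$ to any smooth family of $(d-2,d-2)$-forms, and take the real part. $\square$

**2.3. Lemma.** *A distribution $T$ on $M$ which is pluriharmonic along the fibres is the pull-back of a distribution on $N$.*

*Proof.* Fix a Hermitian metric, and let $\Delta_t$ be the trace of $dd^c$ on $M_t$. This operator is elliptic of index zero, and its kernel consists of the constants. Its transpose therefore maps onto the densities of total integral zero. Since the kernels have constant dimension, the transpose has a right inverse on these densities which depends smoothly on $t$.

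Thus every test form of top degree with zero fibre integrals is the image of a test form under the transposed fibrewise Laplacian. So $T$ vanishes on $\ker g_*$, which is the assertion. $\square$

### 2.B. Descent to the base

**2.4. Proposition.** *Suppose that all the fibres of $g$ are balanced, and let $P$ be a positive Aeppli-trivial $(1,1)$-current on $M$. Then $P=g^*Q$ for a positive pluriharmonic $(1,1)$-current $Q$ on $N$.*

*Proof.* Since $g^*$ is injective, the statement is local on $N$. Take $U$ and $\Sigma$ as in Lemma 2.2, with coordinates $t_j$ on $U$. We view $P$ as a semipositive Hermitian matrix of measures. We first show that its restriction to the vertical tangent bundle vanishes.

*Over $U\setminus\Sigma$.* Let $t_0\notin\Sigma$, and apply Lemma 2.2 to the $(d-1)$-st power of a balanced metric on $M_{t_0}$. We obtain a real $(d-1,d-1)$-form $\beta$ over a neighbourhood of $t_0$ whose restriction to each fibre is closed and strictly positive.

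Let $\chi\geq0$ be a form of top degree on $N$ with compact support in this neighbourhood. Then $g^*\chi\wedge\beta$ is closed and of pure type. Since $P$ is Aeppli-trivial,
$$\langle P,\,g^*\chi\wedge\beta\rangle=0.$$
By positivity the vertical part of $P$ vanishes near $M_{t_0}$.

*Over $\Sigma$.* The set $\Sigma$ is covered by countably many local hypersurfaces $\{\rho=0\}$ with $d\rho\neq0$. By Lemma 2.1, the part of $P$ carried by $\{\rho\circ g=0\}$ vanishes on $\ker\partial(\rho\circ g)$. This kernel contains the vertical tangent space.

So the vertical part of $P$ is zero everywhere, and by semipositivity so are the mixed terms. Hence
$$P=i\sum_{j,k} P_{jk}\,dt_j\wedge d\bar t_k$$
for distributions $P_{jk}$ on $g^{-1}(U)$. In fibre coordinates $w$, the coefficient of $dw_a\wedge d\bar w_b\wedge dt_j\wedge d\bar t_k$ in the equation $dd^cP=0$ gives $\partial_{w_a}\partial_{\bar w_b}P_{jk}=0$. By Lemma 2.3 we have $P=g^*Q$. The current $Q$ is positive and pluriharmonic because $g^*Q$ is. $\square$

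## 3. Fibrations with balanced general fibre

This section contains the proofs of the results in the introduction. If the base is a point there is nothing to prove, and if $f$ is bimeromorphic we apply Proposition 1.6, 2). We exclude these two cases. After blowing up smooth centres in $X$ we can make $f$ holomorphic, which leads to the following situation.

**3.1. Setup.** Let $f:X\to B$ be a holomorphic fibration between compact complex manifolds, with balanced general fibre of dimension $d$. Assume that $\iota_B$ is surjective.

By Hironaka's flattening theorem [Hir75] there is a composition $\nu:B'\to B$ of blow-ups with smooth centres such that the main component $X'$ of $X\times_BB'$ is equidimensional over $B'$. Choose a composition $\mu:\tilde X\to X$ of blow-ups with smooth centres which factors through $X'$, and denote by $g:\tilde X\to B'$ the induced map:
$$
\begin{array}{ccccc}
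\tilde X&\longrightarrow&X'&\longrightarrow&X\\
&{\scriptstyle g}\searrow&\downarrow&&\downarrow{\scriptstyle f}\\
&&B'&\xrightarrow{\ \nu\ }&B.
\end{array}
$$
These choices can be made so that $\nu$ and $\mu$ are isomorphisms over a dense Zariski open set $B^\circ\subset B$. After shrinking $B^\circ$, the map $f$ is a submersion with balanced fibres over it. We regard $B^\circ$ as a subset of both $B$ and $B'$, and $X^\circ=f^{-1}(B^\circ)$ as a subset of both $X$ and $\tilde X$.

As in [Vie83], the purpose of flattening is the following consequence of equidimensionality:

$(\ast)$ *a prime divisor contained in $\tilde X\setminus X^\circ$ which is not $\mu$-exceptional is mapped by $g$ onto a divisor.*

Let $P=(d\gamma)^{1,1}$ be a positive Aeppli-trivial current on $\tilde X$. By Proposition 1.6, 4) we have
$$P=P^\circ+E,$$
where $E$ is an effective $\mathbb R$-divisor supported in $\tilde X\setminus X^\circ$, and $P^\circ=\mathbf 1_{X^\circ}P$ is positive and pluriharmonic. By Proposition 2.4 we have $P|_{X^\circ}=g^*Q$ for a positive pluriharmonic current $Q$ on $B^\circ$.

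### 3.A. Extension of the current on the base

**3.2. Lemma.** *In the situation of Setup 3.1, the current $Q$ has finite mass in $B'$, and its extension by zero is pluriharmonic.*

*Proof.* Let $b\in B'$, and choose $x\in X'$ over $b$. The fibre has dimension $d$, so there are holomorphic functions $w_1,\dots,w_d$ near $x$ which cut out $x$ as an isolated point of the fibre. Together with the projection to $B'$, they define a finite surjective map from a neighbourhood of $x$ onto $U\times\mathbb D^d$, where $U$ is a neighbourhood of $b$.

Let $W\subset\tilde X$ be the preimage of this neighbourhood. The induced map $h:W\to U\times\mathbb D^d$ is proper and generically finite, say of degree $e$. We have $g=\mathrm{pr}\circ h$, where $\mathrm{pr}$ is the projection to $U$.

The current $h_*P^\circ$ is positive and pluriharmonic, and it has no mass over $U\setminus B^\circ$. Over $U\cap B^\circ$ we have
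$$h_*P^\circ=h_*g^*Q=e\cdot\mathrm{pr}^*Q.$$
Indeed the last identity holds for smooth forms, and both sides are weakly continuous in $Q$ because $g$ and $\mathrm{pr}$ are submersions there. So $\mathrm{pr}^*Q$ has locally finite mass, and its extension by zero is the pluriharmonic current $\frac1e h_*P^\circ$. The same two properties follow for $Q$. $\square$

We still denote the extension by $Q$. The map $\iota_{B'}$ is surjective by Proposition 1.6, 3), so
$$Q=q+(d\eta)^{1,1}\tag{1}$$
with $q$ a smooth closed real $(1,1)$-form and $\eta$ a real $1$-current on $B'$.

On $X^\circ$ the map $g$ is a submersion, so we can set $\delta=\gamma-g^*\eta$ there. Then $(d\delta)^{1,1}=g^*q$, and Remark 1.7 gives
$$d\delta=g^*q+S+\bar S\qquad\text{on }X^\circ,\tag{2}$$
with $S$ a closed holomorphic $2$-form on $X^\circ$.

### 3.B. Crossing the singular fibres

**3.3. Lemma.** *Let $D\subset\tilde X\setminus X^\circ$ be a prime divisor such that $g(D)$ is a divisor, and let $c$ be its coefficient in $E$. Every point of $D$ outside a proper analytic subset has a polydisc neighbourhood $V$, with $D\cap V=\{z=0\}$, such that:*

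1. *the form $S$ extends holomorphically to $V$;*
2. *on $V\setminus D$ we have $\delta=\xi+c\,d^c\log|z|+du$, where $\xi$ is a smooth form on $V$ and $u$ is a distribution on $V\setminus D$.*

*Proof.* At a general point of $D$ there are coordinates $(z,s,w)$ in which $V\setminus X^\circ=\{z=0\}$ and
$$g(z,s,w)=(z^a,s)$$
for some integer $a\ge1$. Write $g=\mathrm{pr}\circ\pi$, where
$$\pi:V\to V',\qquad (z,s,w)\mapsto(t,s,w)=(z^a,s,w)$$
is the quotient by the group $G$ of $a$-th roots of unity.

The current $P^\circ$ is $G$-invariant, because it equals $g^*Q$ off $D$ and has no mass on $D$. Hence $P|_V=P^\circ+c[D]$ is $G$-invariant. Moreover
$$\pi_*P=a\cdot\mathrm{pr}^*Q+c\,[t=0],\tag{3}$$
since $\pi_*P^\circ$ and $a\cdot\mathrm{pr}^*Q$ agree off $\{t=0\}$ and neither has mass on it.

Let $\gamma_0$ be the $G$-average of $\gamma|_V$, and set $\gamma_1=\gamma-\gamma_0$. Then $(d\gamma_1)^{1,1}=0$ on $V$. By Remark 1.7,
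$$d\gamma_1=S_1+\bar S_1$$
with $S_1$ holomorphic on $V$.

On $V'$ consider the current $\delta'=\frac1a\pi_*\gamma-\mathrm{pr}^*\eta$. By (1) and (3), the $(1,1)$-part of $d\delta'$ is the closed current $\mathrm{pr}^*q+\frac ca[t=0]$. Applying Remark 1.7 again, we get
$$d\delta'=\mathrm{pr}^*q+\tfrac ca[t=0]+S'+\bar S'$$
with $S'$ holomorphic on $V'$.

On $V\setminus D$ the map $\pi$ is étale and $\pi^*\pi_*\gamma=a\gamma_0$. Therefore
$$\delta=\gamma_1+\pi^*\delta'\qquad\text{on }V\setminus D.\tag{4}$$
It follows that $S=S_1+\pi^*S'$, which proves 1).

The currents $\gamma_1$ and $\delta'-\frac ca\,d^c\log|t|$ have smooth differentials on the polydiscs $V$ and $V'$. Each is thus the sum of a smooth form and an exact current. Substituting in (4) and using $\pi^*\log|t|=a\log|z|$ gives 2). $\square$

We can now prove the main technical statement.

**3.4. Proposition.** *In the situation of Setup 3.1, the closed current*
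$$T=\mu_*(g^*q+E)$$
*is Aeppli-trivial on $X$.*

*Proof.* By $(\ast)$ there is an analytic set $Z\subset X\setminus X^\circ$, of codimension at least two in $X$, such that $Y=X\setminus Z$ has the following properties:

- $\mu$ is an isomorphism over $Y$;
- $Y\setminus X^\circ$ is a smooth divisor;
- Lemma 3.3 applies at every point of this divisor.

By Lemma 3.3, 1) the form $S$ extends to $Y$. By Hartogs' theorem it extends to a closed holomorphic $2$-form on $X$. Set $\Theta=T+S+\bar S$.

By (2) we have $\Theta|_{X^\circ}=d\delta$. So the pair $(\Theta|_Y,\delta)$ defines a class in $H^2(Y,X^\circ;\mathbb R)$. By the Thom isomorphism this group has one copy of $\mathbb R$ for each component $D$ of $Y\setminus X^\circ$. The coefficient along $D$ can be computed by restricting to a pair $(V,V\setminus D)$ as in Lemma 3.3.

With the notation of that lemma, $d\xi=g^*q+S+\bar S$ on $V\setminus D$, hence on $V$ by continuity. Thus $\xi+c\,d^c\log|z|$ is a primitive of $\Theta$ on $V$. On $V\setminus D$ it differs from $\delta$ by an exact current. So the coefficient along $D$ vanishes, and the relative class is zero.

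In particular $\Theta$ is exact on $Y$. Since $Z$ has real codimension at least four, the map $H^2(X,\mathbb R)\to H^2(Y,\mathbb R)$ is injective. Hence $\Theta$ is exact on $X$, and $T$ is its $(1,1)$-part. $\square$

### 3.C. Proof of Theorem 1.2

By Proposition 1.6, 2) and 3) we may assume that $f$ is holomorphic, and it suffices to show that $\tilde X$ is balanced. By Proposition 1.6, 1) we have to prove that the current $P$ in Setup 3.1 is zero.

*Step 1. A potential on the base.* Since $\iota_X$ is injective, Proposition 3.4 gives $T=dd^c\psi$ for a real distribution $\psi$ on $X$. On $X^\circ$ we have $dd^c\psi=g^*q$. So $\psi$ is smooth there and pluriharmonic along the fibres, which are compact and connected. Thus $\psi=f^*\psi_B$ on $X^\circ$, and
$$dd^c\psi_B=q\qquad\text{on }B^\circ.$$

*Step 2. The poles of the potential.* Let $\Delta\subset B\setminus B^\circ$ be a prime divisor. Choose a prime divisor $D\subset X$ with $f(D)=\Delta$. The map $\nu$ is an isomorphism over a general point of $\Delta$. So near a general point of $D$ we can use the coordinates of Lemma 3.3, with $\Delta=\{t=0\}$.

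There $dd^c\psi=g^*q+c[D]$, so $\psi-c\log|z|$ is smooth. It follows that $\psi_B-\frac ca\log|t|$ is locally bounded. After subtracting a local potential of $q$, we get a bounded pluriharmonic function on the complement of $\Delta$, and such a function extends across $\Delta$. Hence near a general point of $\Delta$,
$$dd^c\psi_B=q+\tfrac ca[\Delta],\qquad \tfrac ca\geq0.$$

We conclude that there is an effective $\mathbb R$-divisor $E_B$ on $B$ such that
$$dd^c\psi_B=\nu_*q+E_B\tag{5}$$
outside an analytic set of codimension at least two. The right hand side is a closed current on $B$, so it has local potentials. Since pluriharmonic functions extend across analytic sets of codimension at least two, $\psi_B$ extends to a distribution satisfying (5) on all of $B$.

*Step 3. Conclusion.* By (1) and (5),
$$\nu_*Q+E_B=\big(d(\nu_*\eta+d^c\psi_B)\big)^{1,1}.$$
The left hand side is positive and $B$ is balanced, so it vanishes. Hence $Q=0$ and $P=E$.

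Thus $P$ is closed and Aeppli-trivial. Since $\iota_{\tilde X}$ is injective, $P=dd^c\varphi$ for a plurisubharmonic function $\varphi$ on the compact manifold $\tilde X$. So $\varphi$ is constant and $P=0$. $\square$

*Proof of Corollary 1.3.* After modifications we may assume that the target is Kähler. The base of the Stein factorisation is finite over it, and therefore has a Kähler resolution $B$. Then $B$ is balanced and $\iota_B$ is bijective. By Proposition 1.6, 2) the meromorphic fibration $X\dashrightarrow B$ has balanced general fibre, so Theorem 1.2 applies. $\square$

*Proof of Corollary 1.4.* Suppose that the general fibre $F$ of $f:X\to B$ is balanced and not homologous to zero. By the Hodge decomposition of $X$ there is a closed real $(d,d)$-form $\Phi$ with $\int_F\Phi=1$, where $d=\dim F$. The closed $0$-current $f_*\Phi$ equals $1$.

By the projection formula, $\alpha\mapsto f_*(\Phi\wedge\alpha)$ is a left inverse of $f^*$ on Bott–Chern and on Aeppli cohomology. The injectivity of $H_{BC}\to H_A$ in all bidegrees is equivalent to the $\partial\bar\partial$-lemma, so $B$ is a $\partial\bar\partial$-manifold. By minimality $B$ is balanced. Theorem 1.2 now shows that $X$ is balanced, a contradiction. $\square$

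*Proof of Theorem 1.5.* The condition is necessary by Proposition 1.6, 1).

For the converse, note first that the condition is preserved by a blow-up with smooth centre. Indeed a closed positive Aeppli-trivial current on the blow-up has zero direct image, so it is a multiple of the exceptional divisor. Its degree on a line in a fibre of this divisor is zero, so the multiple is zero. We may therefore work in Setup 3.1, with the condition satisfied by both $X$ and $\tilde X$. Again we have to show that $P=0$.

The manifold $B'$ is projective. By (1), the class of $q$ is nonnegative on closed positive forms of complementary degree. By Proposition 1.6, 5) it contains a closed positive current $Q'=q+dd^c\varphi$. The current $\mu_*(g^*Q'+E)$ is closed and positive, and it is Aeppli-trivial by Proposition 3.4. Hence it is zero.

It follows that $Q'$ vanishes on $B^\circ$, so $Q'$ is an effective $\mathbb R$-divisor. Every prime divisor of $B$ is the image of a prime divisor of $X$, so $Q'$ must be $\nu$-exceptional. Therefore $\nu_*Q$ has the same Aeppli class as $\nu_*Q'=0$. Since $B$ is Kähler, this gives $Q=0$. Thus $P=E$ is a closed positive Aeppli-trivial current on $\tilde X$, and so $P=0$. $\square$

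## References

[AB92] L. Alessandrini, G. Bassanelli, *Positive $\partial\bar\partial$-closed currents and non-Kähler geometry*, J. Geom. Anal. 2 (1992).

[AB93] L. Alessandrini, G. Bassanelli, *Metric properties of manifolds bimeromorphic to compact Kähler spaces*, J. Differential Geom. 37 (1993).

[AB95] L. Alessandrini, G. Bassanelli, *Modifications of compact balanced manifolds*, C. R. Acad. Sci. Paris 320 (1995).

[AB96] L. Alessandrini, G. Bassanelli, *The class of compact balanced manifolds is invariant under modifications*, in Complex Analysis and Geometry (Trento, 1993), Dekker, 1996.

[Ale16] L. Alessandrini, *Holomorphic submersions onto Kähler or balanced manifolds*, Tohoku Math. J. 68 (2016).

[Bas94] G. Bassanelli, *A cut-off theorem for plurisubharmonic currents*, Forum Math. 6 (1994).

[DGMS75] P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, *Real homotopy theory of Kähler manifolds*, Invent. Math. 29 (1975).

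[FX14] J. Fu, J. Xiao, *Relations between the Kähler cone and the balanced cone of a Kähler manifold*, Adv. Math. 263 (2014).

[Hir75] H. Hironaka, *Flattening theorem in complex-analytic geometry*, Amer. J. Math. 97 (1975).

[KS60] K. Kodaira, D. C. Spencer, *On deformations of complex analytic structures III*, Ann. of Math. 71 (1960).

[Mic82] M.-L. Michelsohn, *On the existence of special metrics in complex geometry*, Acta Math. 149 (1982).

[Pop13] D. Popovici, *Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics*, Invent. Math. 194 (2013).

[Pop17] D. Popovici, *Volume and self-intersection of differences of two nef classes*, Ann. Sc. Norm. Super. Pisa 17 (2017).

[Ste21] J. Stelzig, *The double complex of a blow-up*, Int. Math. Res. Not. (2021).

[Vie83] E. Viehweg, *Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces*, Adv. Stud. Pure Math. 1 (1983).

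[Voi02] C. Voisin, *Hodge Theory and Complex Algebraic Geometry I*, Cambridge University Press, 2002.

[WN19] D. Witt Nyström, *Duality between the pseudoeffective and the movable cone on a projective manifold*, with an appendix by S. Boucksom, J. Amer. Math. Soc. 32 (2019).
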